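\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Miot's uniqueness criterion]
{A short proof of Miot's uniqueness criterion for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Miot's theorem that a weak solution of
the Vlasov-Poisson system whose macroscopic density satisfies
$\|\rho\|_{L^p}=O(p)$ is determined by its initial datum. The solutions are never
represented by their characteristics. We test their difference against functions
carried by the Lipschitz flow of a truncated force, and the theorem follows from
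H\"older's inequality and the linear Gronwall lemma.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with uniqueness for the Vlasov-Poisson system
\begin{equation}\label{VP}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,
   \quad (t,x,v)\in[0,T]\times\R^n\times\R^n,\\[2pt]
\displaystyle E=K\ast\rho,\quad K(x)=\gamma\,\frac{x}{|x|^n},\\[6pt]
\displaystyle \rho(t,x)=\int_{\R^n}f(t,x,v)\,dv.
\end{cases}
\end{equation}
Here $f\geq0$ is the distribution of particles in phase space, $\rho$ is the
macroscopic density and $E$ is the force field. The particles repel each other
when $\gamma=1$ and attract each other when $\gamma=-1$. The physical dimensions
are $n=2$ and $n=3$, but any $n\geq2$ is allowed below.

\medskip

Global classical solutions go back to Ukai and Okabe \cite{UO} in the plane and to
Pfaffelmoser \cite{Pf} in space. Global weak solutions were built by Arsenev
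\cite{A} and, with propagation of velocity moments, by Lions and Perthame
\cite{LP}. Weak solutions are unique if they have compact support (Robert
\cite{R}) or, more generally, if $\rho$ is bounded (Loeper \cite{L}). Miot
\cite[Theorem 1.1]{M} then found the following criterion, which admits
logarithmic singularities of $\rho$.

\begin{theorem}[Miot]\label{thm}
Let $T>0$. Two weak solutions of \eqref{VP} in
$L^\infty([0,T],L^1\cap L^\infty(\R^n\times\R^n))$ with the same initial datum
coincide on $[0,T]$, provided that each of them satisfies
\begin{equation}\label{cond}
\sup_{t\in[0,T]}\ \sup_{p\geq1}\ \frac{\|\rho(t)\|_{L^p}}{p}<+\infty.
\end{equation}
\end{theorem}

Stability estimates under \eqref{cond} are due to Holding and Miot \cite{HM}.
Crippa, Inversi, Saffirio and Stefani \cite{CISS} treated Lagrangian solutions
with density in larger spaces of Yudovich type; see also Junn\'e and Rege
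\cite{JR}. Recently Huang, Wu and Xiong \cite{HWX} used Miot's argument along a
sequence of exponents, and showed that the associated growth condition on the
velocity moments is sharp on the scale of powers when $n=3$.

\medskip

Our aim is a simpler proof of Theorem \ref{thm}, with no additional hypothesis;
we do not address the larger classes of \cite{CISS,JR}. The proofs in
\cite{M,HM,CISS,HWX} share three steps. First, the solutions must be transported
by the flows of their own non-Lipschitz fields. This is either assumed or drawn
from the theory of rough vector fields; in \cite{M} it comes from the
DiPerna-Lions theorem \cite{DL} and the Calder\'on-Zygmund inequality. Second, the
integral $\int|K(x-z)-K(y-z)|\rho(z)\,dz$ is estimated by dividing space into
regions. Third, a concavity argument gives a nonlinear second-order differential
inequality for the distance between the flows, which has to be integrated. The
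proof below dispenses with all three steps.

\medskip

The idea is as follows. Truncating $K$ at distance $e^{-p}$ from the origin changes
the force by $O(e^{-p/2})$ and makes it Lipschitz, with constant $O(p^2)$. Since
Newton's equation is of second order, the flow of the truncated force expands at
the rate $O(p)$ only. We test $f_1-f_2$ against functions carried by this flow,
and obtain a \emph{linear} integral inequality for $\int|E_1-E_2|\rho_2\,dx$. It
shows that the truncation error is amplified by at most $e^{Cpt}$. For small $t$
the product $e^{Cpt}e^{-p/2}$ vanishes as $p\to+\infty$.

\medskip

Several of these ideas have earlier sources. The role of the second-order
structure, and the exchange of integrals in \eqref{dual} below, are taken from
\cite{M}. Letting $p\to+\infty$ on a short time interval is the device of Yudovich
\cite{Y}. A truncated kernel, together with a norm that weights positions more
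than velocities, was used by Lazarovici and Pickl \cite{LaP} for the mean-field
limit; see also the kinetic Wasserstein distances of Iacobelli \cite{I1}.
Splitting a field into a Lipschitz part and an exponentially small part is
familiar from log-Lipschitz transport theory \cite{BC}. Uniqueness by duality is
Holmgren's classical method, and it is applied to a nonlocal equation with a
regular kernel in \cite[Section 5]{AFMS}. The closest argument that we know of is
in Iacobelli \cite[Appendix A]{I2}. There, weak-strong uniqueness for the forced
one-dimensional system is proved by transporting test functions with the field
$E_1$, which is assumed to be Lipschitz, and by treating $(E_1-E_2)f_2$ as a
source. What we add is that a single truncation, applied both to the field and to
the test function, makes duality work for $n\geq2$ under \eqref{cond}, where
neither of them need be Lipschitz.

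\medskip

Section \ref{sec:proof} contains the whole proof. We recall the weak formulation,
estimate the difference of two solutions in Proposition \ref{prop}, and then
deduce Theorem \ref{thm}.

\medskip

\noindent\textbf{Notation.} We write $z=(x,v)\in\R^{2n}$ and, for $\lambda\geq1$,
\[
|z|_\lambda=\lambda|x|+|v|.
\]
The exponent conjugate to $p$ is $p'$, the volume of the unit ball of $\R^n$ is
$\omega_n$, and $C$ denotes constants depending only on $n$. For a vector field
$h$, we set $K\ast h(x)=\int K(x-y)\cdot h(y)\,dy$.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Weak formulation}

Let $f$ be as in Theorem \ref{thm}: it is nonnegative and solves \eqref{VP} in the
sense of distributions, with initial datum $f_0$. Since $K\in L^\infty+L^{(2n)'}$,
the field $E$ is bounded. As usual, the equation allows us to modify $f$ on a
negligible set of times so that $t\mapsto f(t)$ is weakly-$\ast$ continuous in
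$L^\infty$. By lower semicontinuity, the bound \eqref{cond} then holds at every
time. For all $t\in[0,T]$ we have
\begin{equation}\label{weak}
\int f(t)\varphi(t)\,dz-\int f_0\,\varphi(0)\,dz
=\int_0^t\!\!\int f\,\big(\partial_s\varphi+v\cdot\nabla_x\varphi
   +E\cdot\nabla_v\varphi\big)\,dz\,ds
\end{equation}
whenever $\varphi$ is smooth with compact support in $[0,t]\times\R^{2n}$. The
same identity holds for Lipschitz $\varphi$ with compact support, because the
derivatives of its mollifications converge boundedly and almost everywhere.

\subsection{Estimate on the difference of two solutions}

Let $f_1$ and $f_2$ be two such solutions with the same initial datum. Choose $M$
such that $\|\rho_i(t)\|_{L^p}\leq Mp$ for $i=1,2$, all $p\geq1$ and all $t$. We
set
\[
g=f_1-f_2,\qquad \D(t)=\int_{\R^n}|E_1(t,x)-E_2(t,x)|\,\rho_2(t,x)\,dx.
\]
Thus $\|g(t)\|_{L^1}\leq2M$, and $\D$ is bounded.

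All that we need to know about the kernel is contained in the next lemma, which is
proved at the end of this subsection. It concerns the bounded Lipschitz function
\[
K_p(x)=\gamma\,\frac{x}{\max(|x|,e^{-p})^n},\qquad p\geq2.
\]

\begin{lemma}\label{lemma}
There is $C_0\geq1$, depending only on $n$ and $M$, with the following property.
If $h$ is a function or a vector field on $\R^n$ with $\|h\|_{L^q}\leq Mq$ for all
$q\geq1$, then for all $p\geq2$,
\[
\|(K-K_p)\ast h\|_{L^\infty}\leq C_0\,e^{-p/2},\qquad
\|\nabla(K_p\ast h)\|_{L^\infty}\leq(C_0\,p)^2.
\]
\end{lemma}

Note that $K_p\ast h$ is also bounded, as $h\in L^1$. Given $p\geq2$, we put
\[
\lambda=C_0\,p,\qquad \eta=2MC_0\,e^{-p/2}.
\]

\begin{proposition}\label{prop}
Let $\psi:\R^{2n}\to\R$ be bounded and $1$-Lipschitz for the norm
$|\cdot|_\lambda$. Then for all $t\in[0,T]$,
\begin{equation}\label{main}
\left|\int\psi\,g(t)\,dz\right|
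\leq\int_0^te^{\lambda(t-s)}\big(\D(s)+\eta\big)\,ds.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume that $\psi$ has compact support. Indeed, with
$\theta_R(z)=(R-|z|_\lambda)_+$, the compactly supported functions
$\max(-\theta_R,\min(\psi,\theta_R))$ are $1$-Lipschitz for $|\cdot|_\lambda$ and
converge boundedly to $\psi$ as $R\to+\infty$.

Let $F=K_p\ast\rho_1$ and $b(s,z)=(v,F(s,x))$. By Lemma \ref{lemma},
\[
|b(s,z)-b(s,z')|_\lambda\leq\lambda|v-v'|+\lambda^2|x-x'|
=\lambda\,|z-z'|_\lambda .
\]
So $b$ has a flow, by the Cauchy-Lipschitz theorem. Let $Z(t,s,z)$ be the position
at time $t$ of the trajectory that passes through $z$ at time $s\leq t$. By
Gronwall's lemma, $Z(t,s,\cdot)$ is $e^{\lambda(t-s)}$-Lipschitz for
$|\cdot|_\lambda$. The function $\varphi(s,z)=\psi(Z(t,s,z))$ is Lipschitz with
compact support in $[0,t]\times\R^{2n}$, and it is constant along trajectories.
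Therefore $\varphi(t)=\psi$ and, almost everywhere,\footnote{The equation holds at
each $(s,x,v)$ where $\varphi$ is differentiable and $s$ is a Lebesgue point of
$F(\cdot,x)$.}
\[
\partial_s\varphi+v\cdot\nabla_x\varphi+F\cdot\nabla_v\varphi=0,\qquad
|\nabla_v\varphi|\leq e^{\lambda(t-s)}.
\]
We insert $\varphi$ in \eqref{weak} for $f_1$ and for $f_2$, and subtract:
\[
\int\psi\,g(t)\,dz
=\int_0^t\!\!\int\big[(E_1-F)f_1-(E_2-F)f_2\big]\cdot\nabla_v\varphi\,dz\,ds.
\]
The bracket equals $(E_1-E_2)f_2+(E_1-F)g$. By Lemma \ref{lemma}, its norm in
$L^1(\R^{2n})$ is at most $\D(s)+\eta$. This gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma}]
Let $\varepsilon=e^{-p}$. The difference $K-K_p$ is supported in
$\{|x|\leq\varepsilon\}$, where it is bounded by $|x|^{1-n}$. Its norm in
$L^{(2n)'}$ is therefore at most $C\varepsilon^{1/2}$. H\"older's inequality and
$\|h\|_{L^{2n}}\leq2nM$ give the first estimate.

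Next, $|\nabla K_p(x)|\leq C\max(|x|,\varepsilon)^{-n}$, and in polar coordinates
\[
\int_{\R^n}\max(|x|,\varepsilon)^{-np'}dx
=\omega_n\,\varepsilon^{n(1-p')}\Big(1+\frac1{p'-1}\Big)
=\omega_n\,p\,\varepsilon^{-np'/p}.
\]
Since $\varepsilon^{-n/p}=e^n$, we get $\|\nabla K_p\|_{L^{p'}}\leq Cp$. H\"older's
inequality and $\|h\|_{L^p}\leq Mp$ give the second estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Fix $t$, and let $h=\rho_2\,(E_1-E_2)/|E_1-E_2|$ at time $t$, with $h=0$ where
$E_1=E_2$. Since $K$ is odd and $|K|\ast|h|$ is bounded, Fubini's theorem yields
\begin{equation}\label{dual}
\D(t)=\int h\cdot\big(K\ast(\rho_1-\rho_2)\big)\,dx
=-\int(K\ast h)(x)\,g(t,z)\,dz.
\end{equation}
As $|h|\leq\rho_2$, Lemma \ref{lemma} applies to $h$. It shows that replacing $K$
by $K_p$ changes the last integral by at most $\eta$, and that
$\psi(z)=\lambda^{-1}(K_p\ast h)(x)$ is admissible in Proposition \ref{prop}.
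Hence
\[
\D(t)\leq\eta+\lambda\int_0^te^{\lambda(t-s)}\big(\D(s)+\eta\big)\,ds,
\qquad t\in[0,T].
\]
The function $u(t)=e^{-\lambda t}(\D(t)+\eta)$ thus satisfies
$u(t)\leq2\eta+\lambda\int_0^tu(s)\,ds$, and Gronwall's lemma gives
\[
\D(t)+\eta\leq2\eta\,e^{2\lambda t}.
\]
Now let $\psi\in C_c^\infty(\R^{2n})$ with $|\nabla\psi|\leq1$. It is admissible in
Proposition \ref{prop} for every $p\geq2$, so that
\[
\left|\int\psi\,g(t)\,dz\right|\leq\frac{2\eta}{\lambda}\,e^{2\lambda t}
=\frac{4M}{p}\,e^{(2C_0t-1/2)\,p}.
\]
When $t\leq1/(4C_0)$, the right-hand side tends to $0$ as $p\to+\infty$, and so
$f_1(t)=f_2(t)$. Because $C_0$ depends only on $n$ and $M$, we can start again from
time $1/(4C_0)$, and we reach $T$ in finitely many steps. \qed

\begin{remark}
The second-order structure enters in one line, namely the Lipschitz bound for $b$.
In the Euclidean norm that bound would be of order $p^2$, and the factor
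$e^{Cp^2t}$ would overwhelm the truncation error. A first-order model such as the
two-dimensional Euler equation has no analogue of the norm $|\cdot|_\lambda$. This
agrees with the observation in \cite{M} that the criterion relies on the kinetic
structure.
\end{remark}

\end{document}
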